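\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\title[A Lipschitz group structure on Hilbert space]{A non-commutative Lipschitz group structure on Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The existence of a non-commutative uniform Banach group is left open in the monograph of Benyamini and Lindenstrauss. We construct one on the Hilbert space $\ell_2$, which also answers a question of Doucha. Its operations are Lipschitz, the norm metric is bi-invariant up to a constant factor, and the free group of countably infinite rank is a dense subgroup.

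We also show that the constant factor cannot be close to $1$ on any Banach space. In particular, the exact bi-invariance claimed for an earlier example is impossible.
\end{abstract}
\maketitle

\section*{Introduction}
Suppose that a real Banach space is given a second group law whose unit is the zero vector and whose operations are uniformly continuous. The resulting object is called a \emph{uniform Banach group}. Enflo \cite{En} studied such groups in his work on Hilbert's fifth problem in infinite dimensions. Commutative examples arise by pulling back addition along a uniform homeomorphism between Banach spaces. Whether a non-commutative example exists is left open in \cite[Chapter 17]{BL}, and the question was raised again by Prassidis and Weston \cite{PW}.

The closest earlier work is that of Doucha \cite{Do}. Its main theorem asserts that some separable Banach space carries a group law for which the norm metric is bi-invariant and which has $F_\infty$, the free group of countably infinite rank, as a dense subgroup. Doucha also asks whether a non-commutative uniform Banach group can be modeled on a Hilbert space. His theorem cannot hold as stated, because a group law that leaves the norm metric bi-invariant is ordinary addition (Fact \ref{basic}(3) below). We know of no other proposed example.

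We prove that the assertion becomes true when invariance is required only up to a constant factor, and that the space can then be taken to be $\ell_2$.

\begin{thm}\label{main}
There are a constant $\lambda<\infty$ and a group structure $(\cdot,{}^{-1},0)$ on the real Hilbert space $\ell_2$ such that
\[
\lambda^{-1}\|x-y\|\le\|a\cdot x\cdot b-a\cdot y\cdot b\|\le\lambda\|x-y\|\qquad(a,b,x,y\in\ell_2)
\]
and $F_\infty$ is a dense subgroup. The multiplication and the inversion are Lipschitz, so $\ell_2$ carries a non-commutative uniform Banach group structure.

More precisely, the group $L_2([0,1];SU(2))\times\ell_2$, with its natural bi-invariant metric, is bi-Lipschitz equivalent to $\ell_2$.
\end{thm}

Our second result says that a definite loss of invariance is unavoidable, whichever Banach space one uses.

\begin{thm}\label{gap}
There is an absolute constant $\lambda_0>1$ with the following property. If a group structure with unit $0$ on a real Banach space satisfies the inequalities of Theorem \ref{main} with $\lambda\le\lambda_0$, then it is commutative.
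\end{thm}

\section{Preliminaries}
All Banach spaces are real. We use standard stochastic calculus for continuous semimartingales in finite dimensions, for which we refer to \cite{RY}.

\begin{defin}
A group structure with unit $0$ on a Banach space $X$ is \emph{$\lambda$-invariant} if $\|axb-ayb\|\le\lambda\|x-y\|$ for all $a,b,x,y\in X$.
\end{defin}

The lower estimate in Theorem \ref{main} then follows by multiplying by $a^{-1}$ and $b^{-1}$.

\begin{fact}\label{basic}~
\begin{enumerate}
\item For a $\lambda$-invariant structure, $d(x,y)=\sup_{a,b}\|axb-ayb\|$ is a bi-invariant metric with $\|x-y\|\le d(x,y)\le\lambda\|x-y\|$. Moreover,
\[
\|xy-x'y'\|\le\lambda(\|x-x'\|+\|y-y'\|),\qquad\|x^{-1}-y^{-1}\|\le\lambda\|x-y\|.
\]
\item Let $G$ be a group with a bi-invariant metric and let $\phi:G\to X$ be a bi-Lipschitz bijection onto a Banach space. The group law transported by $\phi-\phi(1_G)$ is $\lambda$-invariant with $\lambda=\Lip(\phi)\Lip(\phi^{-1})$.
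\item Every $1$-invariant structure satisfies $xy=x+y$.
\end{enumerate}
\end{fact}
\begin{proof}
Items (1) and (2) follow directly from the definition; for the inversion, write $x^{-1}=x^{-1}yy^{-1}$ and $y^{-1}=x^{-1}xy^{-1}$.

For (3), fix $x$. The map $y\mapsto xy$ is a surjective isometry, so it is affine by the Mazur--Ulam theorem \cite{MU}. Hence $y\mapsto xy-y$ is affine. By right invariance its norm is constantly $\|x-0\|$. A bounded affine map is constant, and the value at $y=0$ is $x$.
\end{proof}

We need one theorem from the nonlinear geometry of Banach spaces.

\begin{thm}[Benyamini and Sternfeld \cite{BS}; see also Nowak \cite{No}]\label{contractible}
Let $S$ be the unit sphere of an infinite-dimensional normed space. There is a Lipschitz map $[0,1]\times S\to S$, $(t,x)\mapsto h_t(x)$, such that $h_0$ is constant and $h_1$ is the identity.
\end{thm}

\subsection{Informal discussion of the proof}
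Let $K=L_2([0,1];SU(2))$ with pointwise multiplication. This is a version of the group of Hartman and Mycielski \cite{HM}. It is bi-Lipschitz equivalent to its own square. By the decomposition method of Pe\l czy\'nski \cite{Pe}, it therefore suffices to exhibit $K$ as a direct factor of Hilbert space in the Lipschitz category. We do so in two steps.

First we split the Hilbert sphere $S$ off a Hilbert space. For this we combine Theorem \ref{contractible} with the parallel transport map and its gauge symmetry, which were studied for compact groups by Terng and Thorbergsson \cite{TT}.

The group $SU(2)$ acts freely on $S$, and the corresponding bundle has no continuous section. The second step, which is the main one, shows that it acquires a \emph{Lipschitz} section after passing to square-integrable maps. We reveal a random point of the base gradually, through a martingale, and carry a point of the fibre along with it. At the same time we stir the fibre by a stochastic flow, at a speed dictated by the martingale. On the three-dimensional sphere this flow contracts in mean square, and the contraction absorbs the errors made in the transport.

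The contraction property of gradient Brownian flows on spheres is classical \cite{Ba,ER}; we verify directly the form of it that we use. Random choices that bypass topological obstructions in integral norms are familiar from Sobolev mapping theory \cite{HL}. Peng, Xie and Yang \cite{PXY} recently used conditional expectations, with later coordinates as a source of randomness, to build a uniformly continuous retraction onto the measure algebra. Their construction is related in spirit to our second step, but it does not concern homeomorphisms with Banach spaces.

\subsection{Some notation regarding function spaces and operators}
We write $M\sim N$ if there is a bi-Lipschitz bijection between the metric spaces $M$ and $N$. Products carry the $\ell_2$-sum of the metrics.

If $M$ is a closed subset of a separable Hilbert space, $L_2(M)$ is the set of square-integrable maps $[0,1]\to M$, with the $L_2$ metric. Any standard non-atomic measure space of finite positive measure gives the same space up to scaling. We have $L_2(M\times N)=L_2(M)\times L_2(N)$, and $M\sim N$ implies $L_2(M)\sim L_2(N)$. Cutting $[0,1]$ in half gives $L_2(M)\sim L_2(M)\times L_2(M)$.

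We identify $SU(2)$ with the unit sphere of the quaternions $\mathbb H$. Its Euclidean metric is bi-invariant, and hence so is the metric of $K=L_2(SU(2))$.

Throughout, $H$ is a separable infinite-dimensional Hilbert space with norm $|\cdot|$ and unit sphere $S$. We write $v\otimes u$ for the operator $x\mapsto\langle x,u\rangle v$, and $\|\cdot\|_2$ for the Hilbert--Schmidt norm. Finally, $\Gr$ is the set of orthogonal projections of rank four on $H$, with the Hilbert--Schmidt metric.

\section{The proof of Theorem \ref{main}}
\subsection{The sphere as a factor of Hilbert space}
\begin{prop}\label{sphere}
There are a separable infinite-dimensional Hilbert space $E$ and a closed set $F\subseteq E$ such that $E\sim S\times F$.
\end{prop}
\begin{proof}
Let $\mathfrak k$ be the Hilbert space of skew-adjoint Hilbert--Schmidt operators on $H$, and put $E=L_2(\mathfrak k)$. For $A\in E$, let $g_A$ be the absolutely continuous solution on $[0,1]$ of $g'=gA$, $g(0)=I$. Its values are orthogonal operators. Since $(g_Ag_B^{-1})'=g_A(A-B)g_B^{-1}$, we have
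\begin{equation}\label{hol}
\sup_t\|g_A(t)-g_B(t)\|_{\mathrm{op}}\le\|A-B\|_E.
\end{equation}
Take $h_t$ from Theorem \ref{contractible} and let $x_0$ be the value of $h_0$. The map $q:E\to S$, $q(A)=g_A(1)x_0$, is Lipschitz by \eqref{hol}. Put $F=q^{-1}(x_0)$.

For $\xi\in\mathfrak k$ define $T_\xi:E\to E$ by $T_\xi A=A+g_A^{-1}\xi g_A$. Differentiation shows that $g_{T_\xi A}(t)=\exp(t\xi)g_A(t)$. Consequently
\[
q(T_\xi A)=\exp(\xi)q(A),\qquad T_{-\xi}T_\xi A=A.
\]
By \eqref{hol},
\begin{equation}\label{gauge}
\|T_\xi A-T_\zeta B\|_E\le(1+2\|\xi\|_2)\|A-B\|_E+\|\xi-\zeta\|_2.
\end{equation}

If $u,v\in S$ make an angle $\vartheta\le\pi/3$, set
\[
\xi(u,v)=\frac{\vartheta}{\sin\vartheta}(v\otimes u-u\otimes v),
\]
where the quotient equals $1$ at $\vartheta=0$. This is a bounded Lipschitz function of $(u,v)$, and $\exp(\xi(u,v))u=v$. Choose $m$ such that $|h_{i/m}(x)-h_{(i-1)/m}(x)|\le1$ for all $x\in S$ and $1\le i\le m$. Put
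\[
\xi_i(x)=\xi\bigl(h_{(i-1)/m}(x),h_{i/m}(x)\bigr),\qquad R_x=T_{\xi_m(x)}\circ\dots\circ T_{\xi_1(x)}.
\]
The orthogonal operator $\exp(\xi_m(x))\cdots\exp(\xi_1(x))$ takes $x_0$ to $x$. Hence $R_x$ maps $F$ bijectively onto $q^{-1}(x)$. By \eqref{gauge}, both $R_xA$ and $R_x^{-1}A$ are Lipschitz functions of $(x,A)\in S\times E$. So $(x,A)\mapsto R_xA$ is a Lipschitz bijection $S\times F\to E$, with Lipschitz inverse $B\mapsto(q(B),R_{q(B)}^{-1}B)$.
\end{proof}

\subsection{Construction of a Lipschitz section}
\begin{prop}\label{section}
There is a Lipschitz map $s:L_2(\Gr)\to L_2(S)$ such that, for every $p\in L_2(\Gr)$, the vector $s(p)$ lies in the range of $p$ almost everywhere.
\end{prop}

The proof occupies this subsection. Let $W^1,W^2,\dots$ be independent Brownian motions on the time interval $[0,1]$, on their canonical probability space, with augmented filtration $(\mathcal F_t)$. We realize $L_2(\Gr)$ and $L_2(S)$ on the event $\Omega=\{W^1_1>0\}$, which has probability $1/2$. Functions on $\Omega$ are extended by zero outside it.

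Fix an orthonormal basis $(e_j)$ of $H$ and identify $\R^n$ with the span of $e_1,\dots,e_n$. Let $\mathcal D_n$ consist of those $p\in L_2(\Gr)$ which depend only on $W^1,\dots,W^n$ and whose values have range in $\R^n$. These sets increase with $n$. Approximation by simple functions shows that their union $\mathcal D$ is dense.

We work with $n\times n$ matrices, and sums over $j$ run from $1$ to $n$. For an $n$-tuple $A=(A_j)$ of vectors or matrices, $\|A\|$ is the $\ell_2$-sum of their Euclidean or Hilbert--Schmidt norms. The letter $C$ denotes absolute constants. In particular, they do not depend on $n$ or on the parameters $\Lambda$ and $\eps$ introduced below.

\medskip\noindent{\bf Matrices close to a projection.}
Let $\mathcal C$ be the convex set of symmetric matrices $a$ with $0\le a\le I$ and $\tr a\le4$. On $\mathcal C$ we have $\|a\|_2^2\le\tr a\le4$. Put
\[
\rho(a)=8\|a\|_2^2-31.
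\]
Then $\rho\le1$, with equality at projections of rank four, and $\rho$ is $32$-Lipschitz on $\mathcal C$.

Suppose that $\rho(a)>0$. Then $31/8<\tr a\le4$, and the eigenvalues of $a$ satisfy $\sum_i\mu_i(1-\mu_i)<1/8$. So no eigenvalue lies in $[1/4,3/4]$. The spectral projection
\[
\pi(a)=\frac1{2\pi i}\oint_{|\zeta-1|=1/2}(\zeta-a)^{-1}\,d\zeta
\]
satisfies $|\tr\pi(a)-\tr a|\le2\sum_i\mu_i(1-\mu_i)<1/4$, and therefore has rank four.

On the contour the resolvent has operator norm at most $4$. Differentiating under the integral sign and using the resolvent identity, we obtain the following for the Hilbert--Schmidt norm:
\begin{equation}\label{smooth}
\pi,\ D\pi,\ D^2\pi\ \text{ are bounded by $C$ and $C$-Lipschitz on }\mathcal C\cap\{\rho>0\}.
\end{equation}

\medskip\noindent{\bf The approximate section.}
Fix $\Lambda\ge1$, to be specified later. Let $p\in\mathcal D_n$ and $0<\eps<1/2$. The martingale $a_t=\Ex[p\mid\mathcal F_t]$ is continuous and takes values in $\mathcal C$. By martingale representation,
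\[
da=\sum_jZ_j\,dW^j,\qquad z:=\|Z\|,\qquad\Ex\int_0^1z^2\,dt\le4.
\]
The process $\rho_t=\rho(a_t)$ is a bounded submartingale, with
\begin{equation}\label{drho}
d\rho=16\sum_j\langle a,Z_j\rangle\,dW^j+8z^2\,dt.
\end{equation}
Since $\Omega$ has probability $1/2$, we have $\|a_0\|_2\le1$, so $\rho_0<0$. On $\Omega$ we have $\rho_1=1$.

Put $v_0=0$ and define stopping times, with $\inf\emptyset=\infty$, by
\[
u_k=\inf\{t\ge v_{k-1}:\rho_t=2\eps\},\qquad v_k=\inf\{t\ge u_k:\rho_t=\eps\}.
\]
Let $J=[0,1]\cap\bigcup_k[u_k,v_k)$. On $J$ we have $\rho>\eps$, and on $\Omega$ the time $1$ belongs to $J$. By Doob's upcrossing inequality, the number $N$ of finite $u_k$ satisfies
\begin{equation}\label{upcross}
\Ex N\le1/\eps.
\end{equation}

On each of the intervals forming $J$ we construct a unit vector $\theta_t$ in the range of $\pi_t=\pi(a_t)$. Write $\partial$ for the Stratonovich differential. Choose an $\mathcal F_{u_k}$-measurable linear isometry $U_{u_k}$ of $\R^4$ onto the range of $\pi_{u_k}$, and solve the linear equation
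\[
\partial U=(\partial\pi)U.
\]
The identity $\pi^2=\pi$ gives $\pi(\partial\pi)=(\partial\pi)(I-\pi)$. Hence $Y=(I-\pi)U$ solves $\partial Y=-(\partial\pi)Y$ with initial value zero, and so $Y=0$. It follows that $\partial(U^TU)=2U^T\pi(\partial\pi)\pi U=0$. Thus $U_t$ remains an isometry onto the range of $\pi_t$. In It\^o form,
\[
dU=\sum_jP_jU\,dW^j+BU\,dt,
\]
where
\[
P_j=D\pi(a)[Z_j],\qquad B=\frac12\sum_j\bigl(D^2\pi(a)[Z_j,Z_j]+P_j^2\bigr).
\]

Next put
\[
\sigma=\Lambda z/\rho,\qquad dM=\sigma\sum_jU^Te_j\,dW^j.
\]
The $\R^4$-valued martingale $M$ has quadratic covariation $\sigma^2I\,dt$. On the unit sphere of $\R^4$, solve $\partial y=(I-y\otimes y)\,\partial M$ with $y_{u_k}=(1,0,0,0)$. The It\^o form of this equation is
\[
dy=(I-y\otimes y)\,dM-\tfrac32\sigma^2y\,dt.
\]
Set $\theta=Uy$ and $Q=\pi-\theta\otimes\theta$. Then $|\theta|=1$, $\pi\theta=\theta$, and $Q=U(I-y\otimes y)U^T$ is an orthogonal projection of rank three. The product rule gives
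\begin{equation}\label{dtheta}
d\theta=\sum_j(P_j\theta+\sigma Qe_j)\,dW^j+\Bigl(B\theta+\sigma\sum_jP_jQe_j-\tfrac32\sigma^2\theta\Bigr)dt.
\end{equation}

Let $s_\eps(p)$ be the restriction of $\theta_1$ to $\Omega$. There $\pi_1=p$, so $s_\eps(p)$ is a unit vector in the range of $p$. The construction remains valid when $p$ is viewed in $\mathcal D_{n'}$ for $n'>n$, by padding with zeros.

\medskip\noindent{\bf Comparing two approximate sections.}
\begin{lem}\label{compare}
There are absolute constants $\Lambda$ and $C_0$ such that, for all $p,p'\in\mathcal D$, all $\eps,\eps'\in(0,1/2)$ and all choices of the initial isometries,
\[
\Ex\,|s_\eps(p)-s_{\eps'}(p')|^2\le C_0\,\Ex\,\|p-p'\|_2^2+16(\eps+\eps').
\]
\end{lem}
\begin{proof}
Take $n$ with $p,p'\in\mathcal D_n$, and mark with a prime the objects built from $(p',\eps')$. Put $\alpha=\|a-a'\|_2$ and $\nu=\|Z-Z'\|$. At times in $J\cap J'$ put also
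\[
\delta=|\theta-\theta'|,\qquad\kappa^2=\frac{z^2}{\rho^2}+\frac{z'^2}{\rho'^2},\qquad\eta=\kappa\alpha+\nu+\Bigl|\frac z\rho-\frac{z'}{\rho'}\Bigr|.
\]
Then $z,z'\le\kappa$, $\sigma^2+\sigma'^2=\Lambda^2\kappa^2$ and $|\sigma-\sigma'|\le\Lambda\eta$. From \eqref{smooth} we get
\begin{equation}\label{coeff}
\begin{gathered}
\|P\|,\|P'\|\le C\kappa,\qquad\|P-P'\|\le C\eta,\\
\|B\|_2,\|B'\|_2\le C\kappa^2,\qquad\|B-B'\|_2\le C\kappa\eta.
\end{gathered}
\end{equation}
Since $\|\theta\otimes\theta-\theta'\otimes\theta'\|_2^2=2(1-\langle\theta,\theta'\rangle^2)\le2\delta^2$, we also have
\begin{equation}\label{Qdiff}
\|Q-Q'\|_2\le\sqrt2\,\delta+C\alpha.
\end{equation}
Using \eqref{dtheta}, write $d(\theta-\theta')=\sum_j\Gamma_j\,dW^j+b\,dt$ on $J\cap J'$.

\smallskip\emph{The diffusion term.} Both $Q$ and $Q'$ are projections of rank three, so
\[
\|\sigma Q-\sigma'Q'\|_2^2=3(\sigma-\sigma')^2+\sigma\sigma'\|Q-Q'\|_2^2.
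\]
As $\sigma\sigma'\le\Lambda^2\kappa^2/2$, inequality \eqref{Qdiff} yields $\|\sigma Q-\sigma'Q'\|_2\le\Lambda\kappa\delta+C\Lambda\eta$. By \eqref{coeff}, the tuple $(P_j\theta-P_j'\theta')$ has norm at most $C(\kappa\delta+\eta)$. Therefore
\begin{equation}\label{diffusion}
\|\Gamma\|\le(\Lambda+C)\kappa\delta+C\Lambda\eta.
\end{equation}

\smallskip\emph{The drift term.} By \eqref{coeff}, $|B\theta-B'\theta'|\le C\kappa(\kappa\delta+\eta)$. The expression $\sigma\sum_jP_jQe_j$ is trilinear in $(\sigma,P,Q)$. By the Cauchy--Schwarz inequality, this trilinear map is bounded by $|\sigma|\,\|P\|\,\|Q\|_2$. Changing one argument at a time gives
\[
\Bigl|\sigma\sum_jP_jQe_j-\sigma'\sum_jP_j'Q'e_j\Bigr|\le C\Lambda\kappa(\kappa\delta+\eta).
\]
For the last term in \eqref{dtheta} we have the identity
\[
\langle\theta-\theta',\sigma^2\theta-\sigma'^2\theta'\rangle=(\sigma^2+\sigma'^2)(1-\langle\theta,\theta'\rangle)=\tfrac12\Lambda^2\kappa^2\delta^2.
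\]
Together these give
\begin{equation}\label{drift}
2\langle\theta-\theta',b\rangle\le\bigl(-\tfrac32\Lambda^2+C\Lambda\bigr)\kappa^2\delta^2+C\Lambda\kappa\delta\eta.
\end{equation}

\smallskip\emph{The weighted distance.} Let $w=\rho^2\rho'^2$. By \eqref{drho} and $0<\rho,\rho'\le1$,
\[
dw=w\Bigl(\sum_jr_j\,dW^j+r_0\,dt\Bigr),\qquad\|(r_j)_{j\ge1}\|\le C\kappa,\quad|r_0|\le C\kappa^2.
\]
By It\^o's formula, the drift of $w\delta^2$ is
\[
w\Bigl(\|\Gamma\|^2+2\langle\theta-\theta',b\rangle+r_0\delta^2+2\sum_jr_j\langle\theta-\theta',\Gamma_j\rangle\Bigr).
\]
By \eqref{diffusion} and \eqref{drift}, this is at most
\[
w\Bigl(\bigl(-\tfrac12\Lambda^2+C\Lambda\bigr)\kappa^2\delta^2+C\Lambda^2(\kappa\delta\eta+\eta^2)\Bigr).
\]
The negative leading coefficient $1-\frac32$ is where the dimension of the fibre is used.

Fix $\Lambda$ so that $-\frac12\Lambda^2+C\Lambda\le-1$ in the last expression. From now on constants may depend on this absolute value of $\Lambda$. Maximizing over $\kappa\delta$ bounds the drift by $Cw\eta^2$.

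The weight $w$ cancels the denominators in $\eta$. Indeed, $|z-z'|\le\nu$ and $|\rho-\rho'|\le32\alpha$, so
\[
\rho\rho'\eta\le(z+z')\alpha+\nu+|z\rho'-z'\rho|\le C\bigl((z+z')\alpha+\nu\bigr).
\]
Thus on $J\cap J'$ the drift of $w\delta^2$ is at most
\begin{equation}\label{source}
C\bigl((z^2+z'^2)\alpha^2+\nu^2\bigr).
\end{equation}
The integrand of its martingale part is bounded on $J\cap J'$ by a multiple of $z+z'$, the multiple depending on $\eps$ and $\eps'$. Its stochastic integral over $J\cap J'$ therefore has mean zero.

\smallskip\emph{Integration in time.} Let $V=w\delta^2$ on $J\cap J'$ and $V=0$ elsewhere. Then $V_0=0$, and $V_1=|\theta_1-\theta_1'|^2$ on $\Omega$. The process $V$ has finitely many jumps. An upward jump can occur only at a time $u_k$ or $u_k'$, and its size is then at most $16\eps^2$ or $16\eps'^2$, respectively. By \eqref{upcross} and \eqref{source},
\begin{equation}\label{almost}
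\Ex V_1\le16(\eps+\eps')+C\,\Ex\int_0^1\bigl((z^2+z'^2)\alpha^2+\nu^2\bigr)\,dt.
\end{equation}

It\^o's isometry gives $\Ex\int_0^1\nu^2\,dt\le\Ex\|p-p'\|_2^2$. For the remaining term, put $m_t=\sup_{t'\le t}\alpha_{t'}^2$ and $f_t=4-\|a_t\|_2^2$. The process $m$ is bounded, continuous and non-decreasing. The process $f$ takes values in $[0,4]$ and has drift $-z^2$. Integration by parts and Doob's maximal inequality for the martingale $a-a'$ give
\begin{align*}
\Ex\int_0^1z^2\alpha^2\,dt&\le\Ex\int_0^1z^2m\,dt=\Ex\Bigl[m_0f_0-m_1f_1+\int_0^1f\,dm\Bigr]\\
&\le4\,\Ex m_1\le16\,\Ex\|p-p'\|_2^2.
\end{align*}
The same bound holds with $z'$ in place of $z$. Substituting into \eqref{almost} proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{section}]
Lemma \ref{compare} with $p=p'$ shows that $s_\eps(p)$ converges in $L_2(S)$ as $\eps\to0$, for each $p\in\mathcal D$. Call the limit $s(p)$. The same lemma shows that $s$ is $\sqrt{C_0}$-Lipschitz on $\mathcal D$. Since $L_2(S)$ is complete, $s$ extends to $L_2(\Gr)$ with the same constant. The relation $p\,s(p)=s(p)$ survives both limits, as one sees along almost everywhere convergent subsequences.
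\end{proof}

\subsection{The group structure}
Take $H=\ell_2(\mathbb H)$, regarded as a real Hilbert space. The unit quaternions act on it isometrically by left multiplication. For $x\in S$, the orthogonal projection onto $\mathbb Hx$ is
\[
p_x=\sum_{u\in\{1,\mathbf i,\mathbf j,\mathbf k\}}ux\otimes ux\in\Gr,
\]
and it is a Lipschitz function of $x$. Let $\mathcal Q=\{p_x:x\in S\}$. This is the closed set of those elements of $\Gr$ that commute with the quaternionic scalars. With $s$ from Proposition \ref{section}, define
\[
\Psi:K\times L_2(\mathcal Q)\to L_2(S),\qquad\Psi(k,p)=k\,s(p),
\]
using pointwise multiplication. This map is Lipschitz.

Two unit vectors $x,y$ on the same quaternionic line satisfy $x=ky$ for exactly one unit quaternion, namely $k=\sum_ix_i\overline{y_i}$. This expression is Lipschitz on $S\times S$. Hence $\Psi$ is a bijection with Lipschitz inverse
\[
x\mapsto\Bigl(\sum_ix_i\,\overline{s(p_x)_i},\ p_x\Bigr).
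\]

Combining this with Proposition \ref{sphere}, we obtain
\[
\ell_2\sim L_2(E)\sim L_2(S)\times L_2(F)\sim K\times Y,\qquad Y=L_2(\mathcal Q)\times L_2(F).
\]
Since $K\sim K\times K$, it follows that
\begin{equation}\label{absorb}
K\times\ell_2\sim K\times K\times Y\sim K\times Y\sim\ell_2.
\end{equation}
The metric of the group $K\times(\ell_2,+)$ is bi-invariant. So Fact \ref{basic}(1) and (2) give all of Theorem \ref{main} except the dense free subgroup. That is supplied by a standard category argument.

\begin{lem}\label{free}
If $X$ is a separable Banach space, then $G=K\times(X,+)$ has a dense subgroup isomorphic to $F_\infty$.
\end{lem}
\begin{proof}
Let $w$ be a non-trivial reduced word in $m$ letters. The group $SU(2)$ contains free groups of every finite rank. So the real-analytic map $w:SU(2)^m\to SU(2)$ is not identically $1$. As $SU(2)^m$ is connected, the set $\{w\ne1\}$ is dense in it.

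Any point of $K^m$ can be approximated by a simple function, and the values of that function can be moved slightly into $\{w\neq1\}$. Hence $\{w\ne1\}$ is dense and open in $K^m$, and then also in $G^m$.

The group $G$ is Polish. By Baire's theorem, the sequences satisfying no non-trivial relation form a dense $G_\delta$ subset of $G^{\mathbb N}$. So do the sequences with dense range. A sequence in both sets freely generates a dense subgroup.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Concluding discussion and questions}
The equivalence \eqref{absorb} passes to every space that has Hilbert space as a linear factor.

\begin{cor}
Let $X$ be a Banach space with a complemented subspace isomorphic to $\ell_2$. Then $X$ carries a non-commutative $\lambda$-invariant group structure for some $\lambda$. If $X$ is separable, the structure can be chosen to have $F_\infty$ as a dense subgroup.
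\end{cor}
\begin{proof}
Write $X\sim\ell_2\times X_0$. Then \eqref{absorb} gives $X\sim K\times X$, and we apply Fact \ref{basic}(2) and Lemma \ref{free}.
\end{proof}

This covers all infinite-dimensional Hilbert spaces and the spaces $L_p[0,1]$ for $1<p<\infty$.

The finite-dimensional case, also asked about in \cite{Do}, is settled by classical results. A uniform Banach group has a basis of conjugation-invariant neighborhoods of the unit. By the Freudenthal--Weil theorem (see \cite{GM}), a connected locally compact group with this property is isomorphic to $\R^m\times G_0$ with $G_0$ compact. If the group is homeomorphic to $\R^n$, then it is a Lie group \cite{MZ}, and $G_0$ is a contractible closed manifold, hence a point. Thus \emph{a Hilbert space carries a non-commutative uniform Banach group structure if and only if it is infinite-dimensional}.

We note one more consequence of Theorem \ref{main}. Multiplication by the constant function $-1\in K$ induces a Lipschitz involution $T$ of $\ell_2$ with $\inf_x\|Tx-x\|>0$. This is a Lipschitz counterpart of Klee's periodic homeomorphisms of Hilbert space without fixed points \cite{Kl}.

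\subsection{Rigidity of almost invariant structures}
We now prove Theorem \ref{gap}. The argument passes through a length function that is almost doubled by squaring. When the doubling is exact, commutativity is a theorem of Polymath \cite{Po}. Here we allow a multiplicative error, but use conjugation invariance and an additional bound on commutators.

\begin{proof}[Proof of Theorem \ref{gap}]
We claim first that for each $\eps>0$ there is $\lambda>1$ such that every $\lambda$-invariant structure satisfies
\begin{equation}\label{nearsum}
\|xy-x-y\|\le\eps\max\{\|x\|,\|y\|\}.
\end{equation}
Otherwise there are counterexamples $x_n,y_n\in X_n$ for $\lambda_n$-invariant structures with $\lambda_n\to1$. Rescaling the norms, we may assume that $\max\{\|x_n\|,\|y_n\|\}=1$. By Fact \ref{basic}(1), the group operations pass to an ultraproduct of the $X_n$ along a free ultrafilter. The resulting structure is $1$-invariant and contains $x,y$ with $\|xy-x-y\|\ge\eps$. This contradicts Fact \ref{basic}(3).

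Given a $\lambda$-invariant structure, put $|x|=d(x,0)$, with $d$ from Fact \ref{basic}(1), and $[x,y]=xyx^{-1}y^{-1}$. Bi-invariance gives
\[
|[x,y]|=d(xy,yx)\le2\min\{|x|,|y|\}.
\]
By \eqref{nearsum}, $|x^2|\ge(2-\eps)|x|/\lambda$ and $|[x,y]|\le2\eps\lambda\max\{|x|,|y|\}$. We can therefore fix $\lambda_0>1$ such that every $\lambda_0$-invariant structure satisfies
\begin{equation}\label{two}
|x^2|\ge1.99\,|x|,\qquad|[x,y]|\le0.01\max\{|x|,|y|\}.
\end{equation}
If $z=[x,y]$, then $[x^2,y]=[x,z]z^2$ and $[x,y^2]=z[y,z]z$. Hence
\begin{align}
|[x^2,y]|&\ge1.99\,|z|-|[x,z]|,\label{sqx}\\
|[x,y^2]|&\ge1.99\,|z|-|[y,z]|.\label{sqy}
\end{align}

Call a pair $(x,y)$ \emph{twisted} if $y\ne0$ and $|[x,y]|\ge|y|/2$. Suppose that twisted pairs exist, and let $T$ be the infimum of $|x|/|y|$ over them. Since $|[x,y]|\le2|x|$, we have $T\ge1/4$. Choose a twisted pair with $|x|<1.1\,T|y|$, and rescale the length so that $|y|=1$.

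Put $z_i=[x,y^{2^i}]$. Then $|z_0|\ge1/2$ and $|z_i|\le2^{i+1}$. Applying \eqref{sqy} and \eqref{two} twice gives
\[
|z_1|\ge1.99\cdot0.5-0.02=0.975,\qquad|z_2|\ge1.99\cdot0.975-0.04>1.9.
\]
Thus $|x|/|z_2|<T$, so $(x,z_2)$ is not twisted. Now \eqref{sqx} yields
\[
|[x^2,y^4]|\ge1.49\,|z_2|>2\ge|y^4|/2.
\]
Since $|y^4|\ge1.99^2>3.9$, the pair $(x^2,y^4)$ is twisted and has ratio at most $2.2\,T/3.9<T$. This contradicts the definition of $T$.

So there are no twisted pairs, and \eqref{sqx} gives $|[x^2,y]|\ge1.49\,|[x,y]|$ for all $x$ and $y$. Iterating, we get $1.49^k|[x,y]|\le|[x^{2^k},y]|\le2|y|$ for every $k$. Hence $[x,y]=0$.
\end{proof}

One cannot conclude in Theorem \ref{gap} that the group is isomorphic, as a topological group, to the additive group of the underlying space. Building on \cite{OAI}, Tanaka \cite{Ta} constructs two non-isomorphic separable Banach spaces that admit bi-Lipschitz bijections of distortion arbitrarily close to $1$. Transporting addition along these gives counterexamples for every $\lambda>1$. Neither preprint is used in our proofs.

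Our construction depends on the presence of a Hilbertian factor, which suggests the first question.

\begin{question}
Does every infinite-dimensional Banach space carry a non-commutative uniform Banach group structure? Does $c_0$?
\end{question}

The group $K$ has arbitrarily small subgroups of order two, generated by functions equal to $-1$ on a set of small measure and to $1$ elsewhere. Our example is therefore not a Lie group, and we leave open the following question from \cite{Do}.

\begin{question}
Can a non-commutative uniform Banach group be a Banach--Lie group?
\end{question}

\end{document}
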